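\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Jac}{Jac}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}

\begin{document}
\title[Branching on strata of Jacobians]
{Finite and infinite branching on strata of Jacobians and integrable systems with a cubic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global branching, in complex time, of the solutions of the Goryachev case of rigid body motion and of the related systems with a cubic integral, including that of Dullin and Matveev. On a level of the integrals with a smooth curve, each solution is either finitely valued or has a monodromy group that satisfies no group law. In the second case it is not given by any finite formula in theta-functions, algebraic functions and quadratures. We find an exact criterion separating the two cases.

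On almost every level all solutions are of the second kind. At zero energy, however, the Goryachev system has a dense set of parameters for which all solutions are algebraic over Abelian functions. The underlying dichotomy is proved for the two-dimensional stratum of the Jacobian of an arbitrary curve.
\end{abstract}

\maketitle

\section{Introduction}
The complex invariant manifolds of an algebraically completely integrable system are open parts of Abelian varieties, and its solutions are meromorphic in time \cite{AvM}. Many separable systems fall outside this class because the genus of their curve exceeds the number of degrees of freedom. The motion then takes place on a stratum of the Jacobian, and the solutions branch. Hyperelliptic strata and the singularities of the corresponding solutions were studied in \cite{Van,AF}. For one degree of freedom, where a single hyperelliptic integral is inverted, infinite branching was known to Jacobi, and the Riemann surfaces of the solutions are described in \cite{FG}.

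Non-hyperelliptic examples come from Valent's family of systems with a cubic integral \cite{Val}, which contains the Goryachev case of the Kirchhoff equations and the Dullin--Matveev system \cite{DM}. Vershilov and Tsiganov \cite{VT1,VT2} separated the variables on trigonal curves of genus 3. Braden, Enolski and Fedorov \cite{BEF} solved the Goryachev case in terms of the sigma-function, one of whose arguments is defined implicitly by $\sigma(\boldsymbol u)=0$. Their global result \cite[Proposition 4.3]{BEF}, modelled on \cite{AF}, says that the lifted stratum covers the plane of the two times with infinitely many sheets, provided that the Jacobian has no Abelian subvarieties.

That result does not say on which levels its hypothesis holds, or what happens on the others. Nor does it describe an individual solution, since a covering of $\C^2$ may split over a line. For individual solutions the closest result known to us is Guillot's theorem on meromorphic vector fields on surfaces \cite{Gu}. Here it implies that a \emph{single-valued} solution has an algebraic orbit.

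In this paper we treat every solution on every level with a smooth curve, for the whole family and with no hypothesis on the Jacobian. Call a level \emph{resonant} if the periods of the two differentials in the quadratures form a lattice in $\C^2$. We prove the following.
\begin{enumerate}
\item On a resonant level all solutions are finitely valued. On any other level all solutions are infinitely valued, except for elliptic motions along parallels. For the infinitely valued solutions the implicit equation cannot be eliminated: they admit no finite formula in meromorphic functions, algebraic functions and quadratures (Theorem \ref{main}).
\item For each system of the family, almost every level carries only infinitely valued solutions (Theorem \ref{generic}).
\item Resonant levels exist. For the Goryachev system at zero energy they are dense in the plane of the remaining parameters (Theorem \ref{dense}), and we give one explicitly (Proposition \ref{five}).
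\end{enumerate}

The first statement is deduced from Theorem \ref{dich}, which holds for any two holomorphic differentials on any curve, and so covers two-dimensional hyperelliptic strata as well. Its proof uses a connectedness principle of Simpson \cite{Si} and a theorem of P.~M.~Neumann on permutation groups \cite{Ne}. The passage from monodromy to the absence of formulae is Khovanskii's topological Galois theory \cite{Kh1,Kh2}; compare its application to $\tan x-x=a$ in \cite{KMZ}.

Section 2 recalls the family and extends the sigma-function solution of \cite{BEF} to all its members. Section 3 studies the inversion problem on an arbitrary curve. Section 4 returns to the mechanical systems. The proofs of two theorems on periods are placed in the Appendix.

\section{The systems with a cubic integral. Reduction to quadratures and sigma-function solutions}
Let $F(\zeta)=c_3\zeta^3+\cdots$ be a cubic with simple roots, let $\ell(\zeta)=\ell_0+\ell_1\zeta\not\equiv0$ and $m(\zeta)=m_0+m_1\zeta$, and let $k\ne0$. In canonical coordinates $\zeta,\phi,p_\zeta$ and $p=p_\phi$, put
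\[
X_\pm=\sqrt F\,e^{\pm\imath\phi},\qquad
Y_\pm=e^{\pm\imath\phi}\Big(\frac{F'}{2\sqrt F}\,p\mp\imath\sqrt F\,p_\zeta\Big),\qquad \imath=\sqrt{-1},
\]
so that
\begin{equation}\label{constr}
X_+X_-=F(\zeta),\qquad X_+Y_-+X_-Y_+=F'(\zeta)\,p .
\end{equation}
Up to normalization, the commuting Hamiltonians of \cite{Val} are
\begin{equation}\label{ham}
\begin{gathered}
H_1=\frac{E+m(\zeta)}{\ell(\zeta)},\qquad H_2=I-(\ell_1H_1-m_1)\,p,\\
E=Y_+Y_-+k(X_++X_-)-\tfrac12F''p^2,\qquad I=k(Y_++Y_-)-c_3p^3 .
\end{gathered}
\end{equation}
The Dullin--Matveev system has $F=(1-\zeta^2)(\zeta+\ell_0)$ and $\ell=\zeta+\ell_0$, with $\ell_0>1$. The Goryachev system is
\[
H_1=J_1^2+J_2^2+\frac43J_3^2+\frac{a\gamma_1+b}{\gamma_3^{2/3}},\qquad
\langle\gamma,\gamma\rangle=1,\quad\langle J,\gamma\rangle=0 .
\]
After a constant rescaling of time it is the case $F=1-\zeta^3$, $\ell=\zeta$, $m=b$, $k=a/2$, with
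\begin{equation}\label{gor}
\zeta=\gamma_3^{2/3},\quad p=\tfrac23J_3,\quad X_\pm=\gamma_1\pm\imath\gamma_2,\quad
Y_\pm=\gamma_3^{1/3}(J_1\pm\imath J_2).
\end{equation}
Both integrals then coincide with those of \cite{BEF}. By the values of a solution we always mean those of $(\zeta,p,X_\pm,Y_\pm)$. Returning to $J,\gamma$ requires only the square root of $\zeta$.

\subsection{The curve and the invariant surface.}
Fix $H_1=h_1$, $H_2=h_2$ and set $L(y)=h_1\ell(y)-m(y)=L_0+L_1y$. Then $E=L(\zeta)$ and $I=h_2+L_1p$. Introduce
\[
f(x,y)=F(y)+L(y)x^2+h_2x^3+k^2x^4,\qquad A_\pm(x)=kx^2+Y_\pm x+X_\pm .
\]
Comparing coefficients shows that the two equations of the level, together with \eqref{constr}, are equivalent to the identity
\begin{equation}\label{fact}
f(x,\zeta+px)=A_+(x)A_-(x).
\end{equation}
Let $M_h\subset\C^6$ be the variety it defines. The roots $x_1,x_2$ of $A_+$ are, up to normalization, the separating variables of \cite{VT2}.

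We call the level \emph{regular} if the projective quartic $\cC=\{f=0\}$ is smooth, and consider only such levels. Then $\cC$ is a non-hyperelliptic curve of genus 3 with one infinite point $\infty$, and its holomorphic differentials are spanned by
\[
(\Omega_1,\Omega_2,\Omega_3)=(1,x,y)\,dx/f_y .
\]
The Abel map $\boldsymbol u=\int_\infty^{P_1}\boldsymbol\Omega+\int_\infty^{P_2}\boldsymbol\Omega$ identifies the symmetric square of $\cC$ with the smooth surface $W^{(2)}\subset\Jac(\cC)$. The only property of the sigma-function \cite{EEMOP} that we need is that it vanishes simply on $W^{(2)}$ and nowhere else. Subscripts on $\sigma$ denote derivatives in $u_1,u_2,u_3$.

By \eqref{fact}, a point of $M_h$ gives two points $P_j=(x_j,\zeta+px_j)$ of $\cC$. Conversely, suppose that the line spanned by a divisor $P_1+P_2$ misses $\infty$. It then has the form $y=\zeta+px$, and we recover $A_+=k(x-x_1)(x-x_2)$ and, by division, $A_-$. Hence $M_h$ is isomorphic to a Zariski open part of $W^{(2)}$. On it
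\begin{equation}\label{gauss}
du_3=\zeta\,du_1+p\,du_2 .
\end{equation}

\subsection{The quadratures.}
Let $v_1,v_2$ be the Hamiltonian fields of $E-L_1\zeta$ and $I-L_1p$, with $L_1$ treated as a constant. On $M_h$ the fields of $H_1$ and $H_2$ are
\begin{equation}\label{fields}
v_1/\ell(\zeta)\qquad\text{and}\qquad v_2-\ell_1p\,v_1/\ell(\zeta).
\end{equation}
Hamilton's equations give
\begin{gather}
v_1\zeta=\imath(X_-Y_+-X_+Y_-),\notag\\
v_1p=v_2\zeta=-\imath k(X_+-X_-),\qquad v_2p=-\imath k(Y_+-Y_-),\label{vp}
\end{gather}
or equivalently
\[
v_1\zeta+x\,v_1p=\imath\big[(kx+Y_+)A_--(kx+Y_-)A_+\big],\qquad
v_2\zeta+x\,v_2p=\imath k(A_--A_+).
\]
Differentiating \eqref{fact} along $M_h$ and putting $x=x_j$, we get
\[
f_y(P_j)\,(d\zeta+x_j\,dp)=-A_-(x_j)A_+'(x_j)\,dx_j .
\]
Therefore, at a generic point,
\[
\frac{v_1x_1}{f_y(P_1)}=\frac{\imath x_2}{x_1-x_2},\qquad
\frac{v_2x_1}{f_y(P_1)}=\frac{-\imath}{x_1-x_2},
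\]
and the same holds with $P_1,P_2$ interchanged. Summing over the two points and using \eqref{gauss} yields
\begin{equation}\label{vu}
v_1\boldsymbol u=-\imath(1,0,\zeta),\qquad v_2\boldsymbol u=-\imath(0,1,p).
\end{equation}

\subsection{The original variables in terms of the sigma-function.}

\begin{prop}\label{sol}
On a regular level the flows of $H_1,H_2$, with times $t_1,t_2$, are given by
\[
\ell_0u_1+\ell_1u_3=-\imath t_1+\mathrm{const},\qquad u_2=-\imath t_2+\mathrm{const},\qquad\sigma(\boldsymbol u)=0,
\]
and by
\begin{align*}
\zeta&=-\sigma_1/\sigma_3,\qquad p=-\sigma_2/\sigma_3,\\
2kY_\pm&=c_3p^3+L_1p+h_2\mp(\sigma_{22}+2p\sigma_{23}+p^2\sigma_{33})/\sigma_3,\\
2kX_\pm&=L(\zeta)+\tfrac12F''(\zeta)p^2-Y_+Y_-
\mp(\sigma_{12}+p\sigma_{13}+\zeta\sigma_{23}+\zeta p\sigma_{33})/\sigma_3 .
\end{align*}
\end{prop}

\noindent{\it Proof.} The linear evolution follows from \eqref{fields} and \eqref{vu}. Comparing \eqref{gauss} with $d\sigma=0$ gives $\zeta$ and $p$. The sums $Y_++Y_-$ and $X_++X_-$ are read off from $I=h_2+L_1p$ and $E=L(\zeta)$. The differences follow from \eqref{vp} on applying \eqref{vu} to $\sigma_2+p\sigma_3=0$. $\square$
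\medskip

The quadratures are those of \cite{VT2}, and the quotients for $\zeta$ and $p$ appear in \cite{BEF} (see also \cite{Jo}). The other variables were expressed in \cite{BEF}, for the Goryachev case, through third derivatives of $\sigma$.

\section{The inversion problem on the two-dimensional stratum for an arbitrary curve}
In this section $\cC$ is any compact Riemann surface with two linearly independent holomorphic differentials $\omega,\eta$. We study the equations
\begin{equation}\label{inv}
\omega(P_1)+\omega(P_2)=0,\qquad\eta(P_1)+\eta(P_2)=dt
\end{equation}
on the symmetric square $S$ of $\cC$.

A holomorphic differential on $\cC$ induces a closed 1-form on $S$, denoted by the same letter. This form vanishes at the point $P_1+P_2$ exactly when the divisor of the differential contains $P_1+P_2$. Thus \emph{every nonzero combination of $\omega$ and $\eta$ has finitely many zeros on $S$}. Let $R\subset S$ be the curve $\omega\wedge\eta=0$. A \emph{solution} is the complete analytic continuation of a local solution of \eqref{inv} with initial point outside $R$. Its \emph{orbit} is the corresponding leaf of the foliation $\omega=0$, with the zeros of $\omega$ removed from $S$.

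\subsection{The Riemann surface of a solution.}
The period group
\[
\Gamma=\Big\{\Big(\oint_\lambda\omega,\oint_\lambda\eta\Big):\lambda\in H_1(\cC,\mathbb Z)\Big\}\subset\C^2
\]
spans $\C^2$ over $\R$. Let $\hat S\to S$ be the connected covering with group $\Gamma$, and let $\hat R$ be the preimage of $R$. The map
\[
\pi=(s,t)=\Big(\int\omega,\int\eta\Big):\hat S\to\C^2
\]
satisfies $\pi(\nu q)=\pi(q)+\nu$ for $\nu\in\Gamma$. In particular, distinct points of a fibre of $\pi$ have distinct images in $S$.

A solution lifts to an irreducible component $\cY$ of a curve $\Phi_c=\{s=c\}$. By the last remark, its Riemann surface is the normalization $\cR$ of $\cY$, with the projection $t:\cR\to\C$. The critical values of $t$ form a countable set, which may be dense. We call them \emph{branch values}.

\begin{prop}\label{complete}
There is an $\varepsilon>0$ such that, for every solution and every disc $\Delta\subset\C$ of radius $\varepsilon$, each component of $t^{-1}(\Delta)\subset\cR$ is a finite branched covering of $\Delta$. Thus every solution continues along every path, with only algebraic singularities.
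\end{prop}

\noindent{\it Proof.} Let $N\subset R$ be the union of the curves along which both $\omega$ and $\eta$ vanish. Loops in $N$ have zero periods, so the connected components of $N$ lift homeomorphically to $\hat S$. A connected component $K$ of a fibre of $\pi$ is either such a lift or a point. It is therefore compact, and it is open in the fibre.

Choose a relatively compact neighbourhood $V$ of $K$ whose boundary misses this fibre, say $|\pi-\pi(K)|\ge3\varepsilon_K$ on $\partial V$. Put $V'=V\cap\{|\pi-\pi(K)|<\varepsilon_K\}$. Since $S$ is compact, the $\Gamma$-translates of finitely many sets $V'$ cover $\hat S$. Let $\varepsilon$ be the least of the corresponding $\varepsilon_K$. A connected set that meets $V'$, and whose image lies in a ball of radius $\varepsilon$, cannot meet $\partial V$. So the components of $t^{-1}(\Delta)$ are relatively compact, and hence map properly onto $\Delta$. $\square$
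\medskip

The next statement is a case of the Lefschetz principle for holomorphic 1-forms due to Simpson \cite{Si}. We include a proof suited to forms with isolated zeros. By \cite{Mi}, each point of $\hat S$ has small neighbourhoods in which all fibres of $s$ are connected, and only the central fibre can contain a critical point. We call them Milnor neighbourhoods.

\begin{prop}\label{conn}
Every curve $\Phi_c$ is nonempty and connected.
\end{prop}

\noindent{\it Proof.} Lift a metric from $S$. Since $S$ is compact and $s$ is open, there are $r,\delta>0$ such that each ball $B(q,2r)$ lies in a Milnor neighbourhood, while $s(B(q,r))$ contains the disc $\Delta_q$ of radius $\delta$ about $s(q)$.

Let $\mathcal T$ be the set of connected components of all the $\Phi_c$. For $c\in\Delta_q$ let $e_q(c)\in\mathcal T$ be the component containing $\Phi_c\cap B(q,2r)$. If $q'\in B(q,r)$, then $B(q',r)\subset B(q,2r)$, so $e_q=e_{q'}$ on $\Delta_q\cap\Delta_{q'}$. In particular $e_q$ depends only on the component through $q$. Each point of $\mathcal T$ is thus the centre of a section over a disc of the fixed radius $\delta$, and these sections are compatible. They make $\mathcal T$ a covering space of $\C$, onto which $\hat S$ maps continuously. This covering is connected, and so has one sheet. $\square$

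\begin{prop}\label{closure}
If the orbit of a solution is not contained in an algebraic curve, then the closure of $\Gamma\cY$ contains $\Phi_c$ for uncountably many $c$.
\end{prop}

\noindent{\it Proof.} Let $Q$ be the set of limits $q=\lim q_n$ with $q_n\in\Gamma\cY$ and $s(q_n)\ne s(q)$. If $Q$ were empty, the orbit would be a closed analytic curve in $S$ minus a finite set. It would then be algebraic, by the theorems of Remmert--Stein and Chow.

So $Q$ meets some $\Phi_{c'}$, and $Q\cap\Phi_{c'}$ is closed. It is also open in $\Phi_{c'}$. Indeed, in a Milnor neighbourhood of one of its points, the fibres through the $q_n$ are smooth and connected, so they lie in $\Gamma\cY$. Since $s$ is open, they accumulate on the whole central fibre. Proposition \ref{conn} now gives $\Phi_{c'}\subset Q$.

Let $\Gamma_1$ be the group of periods of $\omega$. By $\Gamma$-invariance and the openness of $s$, the closure of $\Gamma\cY$ contains $\Phi_c$ for all $c$ in the closure of $c'+\Gamma_1$. The numbers $s(q_n)\ne c'$ lie in one coset of $\Gamma_1$ and tend to $c'$. Hence $\Gamma_1$ is not discrete, and its closure is uncountable. $\square$

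\subsection{The monodromy.}
Call a solution \emph{lawless} if, for every nontrivial element $w$ of a free group, there are polygonal loops $\alpha_1,\dots,\alpha_n$, with a common base point and avoiding the branch values, such that $w(\alpha_1,\dots,\alpha_n)$ has a non-closed lift to $\cR$. Its monodromy group then satisfies no law, and in particular the solution is infinitely valued. After a small translation the loops can be assumed to avoid any given countable set, since the translations that fail to do so have measure zero.

A permutation is \emph{finitary} if it moves only finitely many points. We use the following theorem of P.~M.~Neumann \cite{Ne}: \emph{a transitive group of finitary permutations of an infinite set satisfies no nontrivial law}. When the branch values are dense, no loop encloses just one of them, so some care is needed in applying it.

\begin{prop}\label{law}
Suppose that $\cR$ has infinitely many sheets, and only finitely many ramification points over each point of $\C$. Then the solution is lawless.
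\end{prop}

\noindent{\it Proof.} Choose a point $t_*$ that is not a branch value and is not collinear with two distinct branch values. By the sheets we mean the points over $t_*$. A segment issuing from $t_*$ contains at most one branch value. By Proposition \ref{complete}, each component $T$ of its preimage is an arc or a finite star centred at a ramification point. Over a sufficiently thin convex neighbourhood of the segment, the component containing $T$ is a finite covering, ramified at most at that centre, and it contains the same sheets as $T$.

For a branch value $\tau$, let $g_\tau$ permute cyclically the sheets in each star over $[t_*,\tau]$. By hypothesis $g_\tau$ is finitary. On any finite set of sheets it agrees with the monodromy along a thin triangle that has vertex $t_*$, encloses $\tau$ and avoids the branch values.

The group $G$ generated by the $g_\tau$ is transitive. To see this, assign to $q\in\cR$ the component $T\ni q$ over $[t_*,t(q)]$. The sheets in $T$ belong to a single $G$-orbit. By the description of thin neighbourhoods, this orbit is a locally constant function of $q$, and $\cR$ is connected.

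By Neumann's theorem, some value of $w$ in $G$ moves a sheet. Evaluating it on that sheet involves finitely many $g_\tau^{\pm1}$, each at finitely many sheets. Replacing them by thin triangles gives the required loops. $\square$

\begin{prop}\label{fin}
For all but countably many $c$, the curve $\Phi_c$ contains no critical point of $s$, and $\Phi_c\cap\hat R$ has only finitely many points over each value of $t$.
\end{prop}

\noindent{\it Proof.} Let $R^\circ$ be the set of smooth points of the reduced curve $\hat R$ at which $s$ is a local coordinate on $\hat R$. The set $s(\hat R\setminus R^\circ)$ is countable and contains the critical values of $s$. Discard it. Cover $R^\circ$ by countably many discs, each mapped by $\pi$ onto a graph $t=\psi_j(s)$. Discard also the isolated zeros of all the differences $\psi_i-\psi_j$.

For a remaining value $c$, all the graphs through a given point $(c,t)$ have the same slope $r$ there. At each point of $\hat R$ over $(c,t)$ the differential $d\pi$ has rank one, with image spanned by $(1,r)$. Hence $\eta-r\omega$ vanishes at that point. This form has finitely many zeros on $S$, and a fibre of $\pi$ injects into $S$. $\square$

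\subsection{Analytic properties of an individual solution.}

\begin{thm}\label{dich}
\begin{enumerate}
\item Suppose that $\Gamma$ is discrete, and let $d$ be the degree of $S\to\C^2/\Gamma$. Then every solution of \eqref{inv} takes at most $d$ values. Outside finitely many orbits it takes exactly $d$.
\item Suppose that $\Gamma$ is not discrete. Then every solution is lawless, unless its orbit lies in an algebraic curve on whose normalization the periods of $\eta$ form a lattice. There are only finitely many such orbits, and their solutions are algebraic over a field of elliptic functions.
\end{enumerate}
\end{thm}

\noindent{\it Proof.} Only finitely many orbits contain a branch of $\{s=\mathrm{const}\}$ through a zero of $\omega$. For any other orbit, $\cY$ contains no critical point of $s$, so $\cR=\cY=\Phi_c$ by Proposition \ref{conn}. If $\Gamma$ is discrete, a regular value of $\pi$ has $d$ preimages, and no point has more than $d$ preimages outside $\hat R$. This proves (1).

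Let $\Gamma$ be non-discrete and let $q\notin\hat R$. Take a neighbourhood $U$ of $q$ that injects into $S$ and is mapped biholomorphically by $\pi$ onto a ball about $\pi(q)$. For each of the infinitely many small $\nu\in\Gamma$, the set $\nu U$ contains a point over $\pi(q)$, and these sets are disjoint. Hence every solution with $\cY=\Phi_c$ has infinitely many sheets. By Propositions \ref{law} and \ref{fin}, for all but countably many $c$ the curve $\Phi_c$ is the Riemann surface of a lawless solution.

Now take any solution whose orbit is not algebraic, and fix $w$. By Proposition \ref{closure}, the closure of $\Gamma\cY$ contains one of these curves $\Phi_c$. Choose loops for which $w(\alpha)$ has a non-closed lift to $\Phi_c$, starting at $q$. This lift misses $\hat R$, so $\pi$ is locally biholomorphic along it. If $q'$ is close to $q$, then the translate of $\{c\}\times w(\alpha)$ by $\pi(q')-\pi(q)$ also has a non-closed lift, starting at $q'$. We may take $q'$ in some $\nu\cY$, and move it along $\nu\cY$ until the translated loops avoid the branch values of that curve. Since $\nu\cY$ represents our solution with the time shifted, the solution is lawless. (A similar transfer between neighbouring leaves is used for single-valuedness in \cite{GR}.)

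Finally, let the orbit lie in an irreducible algebraic curve with normalization $Z$, and let $\Gamma_Z\subset\C$ be the group of periods of $\eta|_Z\ne0$. Then $\cR$ is the covering of $Z$ with group $\Gamma_Z$. If $\Gamma_Z$ is discrete, it is a lattice and $Z\to\C/\Gamma_Z$ is finite. The solution is then algebraic over elliptic functions. Being finitely valued, it has $\cY\ne\Phi_c$, and so its orbit is one of the finitely many singled out above. If $\Gamma_Z$ is not discrete, the argument with small periods gives infinitely many sheets. Each zero of $\eta|_Z$ contributes at most one ramification point over a given $t$, so Proposition \ref{law} applies. $\square$

\section{Branching of the solutions of the Goryachev system and of the related systems}
We return to \eqref{ham} and consider the flow of $H_1$, with $t=t_1$. By Proposition \ref{sol} it has the form \eqref{inv}, with
\[
\omega=\Omega_2,\qquad\eta=\imath(\ell_0\Omega_1+\ell_1\Omega_3).
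\]
By \eqref{gauss}, $R\cap M_h$ is the polar set $\ell(\zeta)=0$ of the vector field. Thus Section 3 covers all initial conditions.

The group $\Gamma$ is a quotient of $H_1(\cC,\mathbb Z)=\mathbb Z^6$, and it is discrete exactly when its rank is 4. So a level is resonant if and only if \emph{$\omega$ and $\eta$ both have zero periods over two independent cycles}. Equivalently, the line $u_2=\ell_0u_1+\ell_1u_3=0$ projects onto an elliptic curve $\mathcal E\subset\Jac(\cC)$. In that case $\C^2/\Gamma=\Jac(\cC)/\mathcal E$, and $d$ is the intersection number $\mathcal E\cdot W^{(2)}$.

\subsection{The criterion for solvability in finite terms.}
Call a function of $t$ \emph{explicit} if it is obtained in finitely many steps from single-valued functions with at most countably many singular points. The steps allowed are composition, substitution into a meromorphic function on some $\C^n$, differentiation, integration and the solution of an algebraic equation. Formulae containing theta- or sigma-functions of any genus are thus included, but the inversion of a transcendental function is not.

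Khovanskii's theorem (\cite{Kh1}, \cite[Theorem 11]{Kh2}) states that an explicit function has at most countably many singular points, and that its monodromy group $G$ has a chain of subgroups
\[
G=G_1\supset G_2\supset\dots\supset G_n
\]
in which $G_{j+1}$ is normal in $G_j$ with Abelian or finite quotient, and $G_n$ fixes a germ of the function.

\begin{thm}\label{main}
For a solution of the flow of $H_1$ on a regular level of \eqref{ham}, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the solution is finitely valued;
\item[(b)] both $\zeta(t)$ and $p(t)$ are explicit;
\item[(c)] the solution is not lawless;
\item[(d)] the level is resonant, or $\zeta(t)$ is constant.
\end{enumerate}
On a resonant level all the variables are algebraic, of degree at most $d=\mathcal E\cdot W^{(2)}$, over a field of Abelian functions of $(t_1,t_2)$. On a non-resonant level the solutions with constant $\zeta$ are elliptic functions, and they fill at most finitely many orbits.
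\end{thm}

\noindent{\it Proof.} (d)$\Rightarrow$(a). The resonant case is Theorem \ref{dich}(1), and the map $W^{(2)}\to\Jac(\cC)/\mathcal E$ gives the assertion on Abelian functions. If $\zeta$ is constant, then $\boldsymbol u$ is linear in $t$ by \eqref{fields} and \eqref{vu}, and the solution is single-valued by Proposition \ref{sol}.

(a)$\Rightarrow$(b). By Proposition \ref{complete}, the elementary symmetric functions of the values of $\zeta$, and of $p$, are meromorphic on $\C$.

(b)$\Rightarrow$(c). By \eqref{fact}, $X_\pm$ and $Y_\pm$ are algebraic over $\zeta,p$, so all six coordinates are explicit. Consider the chain for one of them. Each quotient satisfies a law, namely a commutator or a power. Substituting these words into one another, with independent variables, gives a nontrivial word whose values lie in $G_n$. The set of its values is invariant under conjugation and $G$ is transitive on the germs, so all these values are trivial. A further substitution gives a word $w$ that is a law for all six coordinates. Then $w(\alpha)$ has only closed lifts whenever the loops avoid the countably many singular points. Hence the solution is not lawless.

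(c)$\Rightarrow$(d). Let the level be non-resonant. By Theorem \ref{dich}(2), the orbit is one of finitely many algebraic curves $Z$ with $\Gamma_Z$ of rank 2. The differences of points of $Z$ generate an Abelian subvariety $B\subset\Jac(\cC)$ on which $du_2=0$, and the image of $H_1(Z,\mathbb Z)$ has finite index in $H_1(B,\mathbb Z)$. If $\dim B=2$, then $\eta$ has zero periods on a rank 2 subgroup of $H_1(B,\mathbb Z)$, which makes the level resonant. So $\dim B=1$, and $Z$ is a translate of an elliptic curve. On it $\boldsymbol u$ is linear in $t$, the solution is elliptic, and $\zeta=du_3/du_1$ is constant. $\square$

\subsection{Resonant and non-resonant levels.}
It remains to see which alternative occurs. The next two theorems are proved in the Appendix.

\begin{thm}\label{generic}
Fix any $F,\ell,m,k$ as in Section 2. For all $(h_1,h_2)$ outside a countable union of locally closed analytic curves, the level is regular and $\Omega_2$ has a nonzero period over every nonzero integer cycle. This holds, in particular, for almost all real $(h_1,h_2)$. On such a level every solution is lawless and has a Zariski dense orbit.
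\end{thm}

For the Goryachev system at zero energy the curve is
\begin{equation}\label{picard}
y^3=Q(x),\qquad Q(x)=1-bx^2+h_2x^3+\tfrac14a^2x^4 .
\end{equation}

\begin{thm}\label{dense}
Consider the Goryachev system with $a\ne0$ fixed and $h_1=0$. The pairs $(b,h_2)$ for which the level is regular and resonant are dense in $\C^2$. If $a$ is real, then the real pairs of this kind are dense in the region of $\R^2$ where $Q>0$ on the real axis.
\end{thm}

The levels in that region contain real motions. Indeed, take $p=0$ and a small $\zeta>0$. The positive quartic $Q-\zeta^3$ factors as $A_+A_-$ with complex conjugate coefficients, and \eqref{gor} gives real $J$ and $\gamma$.

\subsection{A five-valued case of the Goryachev system.}

\begin{prop}\label{five}
If $b=\frac{11}{16}a$, the level $h_1=h_2=0$ of the Goryachev system is regular and resonant, with $d=5$. For real $a$ it contains real motions.
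\end{prop}

\noindent{\it Proof.} Rescaling $x$, we may take $a=3/4$. The curve is then
\[
64y^3=9x^4-33x^2+64 ,
\]
whose right side has simple roots and is positive on $\R$. Put
\[
U=(x^2-1)y,\qquad V=(3x^5-10x^3+15x)/8 .
\]
From $8(V\mp1)=(x\mp1)^3(3x^2\pm9x+8)$ we get $V^2=U^3+1$. This defines a map $\varphi$ of degree 5 onto an elliptic curve $\mathcal E_0$.

Let $\rho=e^{2\pi\imath/3}$. The automorphisms $x\mapsto-x$ and $y\mapsto\rho y$ descend to $\mathcal E_0$, and multiply its holomorphic differential $dV/U^2$ by $-1$ and $\rho$ respectively. They multiply $\Omega_2$ by $1$ and $\rho$, and $\Omega_3$ by $-1$ and $\rho^2$. Hence the traces $\varphi_*\Omega_2$ and $\varphi_*\Omega_3$ vanish. So both forms have zero periods over the preimages of the cycles of $\mathcal E_0$, and the level is resonant, with $\mathcal E=\varphi^*\mathcal E_0$. Having prime degree, $\varphi$ does not factor through a nontrivial isogeny. Therefore $\varphi^*$ is injective and $\mathcal E\cdot W^{(2)}=\deg\varphi$ \cite[\S\S11.4, 12.3]{BL}. $\square$
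\medskip

The curves $y^3=x^4+\alpha x^2+\beta$ over $\mathbb Q$ with a non-simple Prym surface are classified in \cite{LS}, so the splitting of this Jacobian is not new. Resonance depends on the \emph{direction} of the elliptic factor. We have not decided whether the Goryachev system has resonant levels with $h_1\ne0$.

\section*{Appendix}
\subsection*{Proof of Theorem \ref{generic}.}
Put $h_2=\xi^{-3}$ and replace $x$ by $\xi x$. The curve becomes
\[
f_\xi=x^3+F(y)+\xi^2L(y)x^2+\xi^4k^2x^4=0,
\]
and $\Omega_2=-\xi^2\omega_\xi$, where $\omega_\xi=x\,dy/\partial_xf_\xi$. As $\xi\to0$ with $h_1$ bounded, the quartic tends to the union of the line at infinity and the smooth cubic $\mathcal K:\ z^3+F(y)=0$. These meet transversally at three points, near which the family has the form $z_1z_2=\xi^4$. So the level is regular for small $\xi\ne0$, and the regular levels form a nonempty Zariski open set, which is connected.

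We claim that if an integer cycle $\lambda$ satisfies $\oint_\lambda\Omega_2=0$ on an open set of levels, then $\lambda=0$. By analytic continuation we may assume that $\xi$ is small.

Let $\delta_1,\delta_2,\delta_3$ be the vanishing cycles, oriented as small loops around the infinite points of $\mathcal K$, so that $\sum\delta_j=0$. The residues of $\omega_0=dy/(3z)$ at these points are proportional to $1,\rho,\rho^2$. An integer relation among these numbers has equal coefficients. Hence:
\begin{itemize}
\item[$(*)$] an integer combination of the $\delta_j$ over which the period of $\omega_\xi$ vanishes identically is homologous to zero.
\end{itemize}
When $\xi$ goes round the origin, $\lambda$ changes by $\pm4\sum(\lambda\circ\delta_j)\delta_j$, by the Picard--Lefschetz formula. The period over this cycle also vanishes identically, so the three intersection numbers are equal. Their sum is zero, and so they all vanish. Passing to a multiple if necessary, we may therefore represent $\lambda$ by a cycle on the affine part of $\mathcal K$ that avoids $z=0$.

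Along this cycle, $x/\partial_xf_\xi$ is the residue of $x\,dx/f_\xi$ at the root near $z$. Expanding in $\xi$ and taking $x^3$ as the variable of integration, we find
\[
\omega_\xi=\frac13\sum_{i,j\ge0}(-1)^{i+j}\binom{i+j}{i}\binom{(2i+4j-1)/3}{i+j}
k^{2j}\xi^{2i+4j}\,L(y)^i z^{j-i-1}\,dy .
\]
We deduce from this that $\oint_\lambda dy/z^2=0$. The coefficient of $\xi^2$ gives
\[
\oint_\lambda\big(h_1\ell(y)-m(y)\big)\frac{dy}{z^2}=0\qquad\text{for all }h_1,
\]
which suffices if $1$ lies in the span of $\ell$ and $m$.

Otherwise $\ell$ is non-constant and $L=(h_1-\mu)\ell$ for a constant $\mu$. The terms of the series then carry distinct monomials in $h_1-\mu$ and $\xi$, so each has zero period. The terms with $j=i+2$ have nonzero coefficients. Hence $\oint_\lambda g(y)z\,dy=0$ for every polynomial $g$. Since $F$ has simple roots, there are polynomials with $g_1F+g_2F'=1$, and then
\[
dy/z^2=(3g_2'-g_1)z\,dy-3\,d(g_2z).
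\]
So $\oint_\lambda dy/z^2=0$ in this case too.

Now $dy/z^2$ is the holomorphic differential of $\mathcal K$. Hence $\lambda$ is homologous to zero on the compact cubic, that is, it is a combination of the $\delta_j$. By $(*)$, $\lambda=0$, as claimed.

For each $\lambda\ne0$ the equation $\oint_\lambda\Omega_2=0$ thus defines locally a proper analytic subset, which meets $\R^2$ in a set of measure zero. Outside these countably many subsets the level is non-resonant. It also has no algebraic orbit, since such an orbit would generate a nonzero Abelian subvariety with $du_2=0$. Theorem \ref{dich} completes the proof. $\square$

\subsection*{Proof of Theorem \ref{dense}.}
Rescale $x$, by a real factor if $a$ is real, so that $Q=1-bx^2+h_2x^3+x^4$. On the curve \eqref{picard},
\[
-3\,(\Omega_1,\Omega_2,\Omega_3)=(dx/y^2,\ x\,dx/y^2,\ dx/y).
\]
As in the classical theory of Picard curves, we make $\mathcal V=H_1(\cC,\R)$ a three-dimensional complex vector space by letting $\rho$ act as the automorphism $y\mapsto\rho y$. The rational cycles are stable under this action. The functionals
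\[
\oint\Omega_1,\qquad\oint\Omega_2,\qquad\overline{\oint\Omega_3}
\]
are complex linear and form a basis of $\mathcal V^*$. The common kernel $\mathcal N$ of the last two is therefore a complex line. If it contains a rational cycle $\lambda\ne0$, it also contains $\rho\lambda$, and the level is resonant.

Trivializing the homology locally, we obtain a real analytic map
\[
\mathcal N:(b,h_2)\longmapsto\mathcal N(b,h_2)\in\mathbb P(\mathcal V)
\]
between manifolds of real dimension 4. Let $e$ span $\mathcal N$, so that $\oint_e\Omega_1\ne0$. A tangent vector lies in the kernel of $d\mathcal N$ exactly when the derivatives of $\oint_e\Omega_2$ and $\oint_e\Omega_3$ along it vanish, with $e$ held fixed.

We compute these derivatives at $b=h_2=0$, where $y^3=1+x^4$. Up to nonzero constant factors,
\[
\partial_b\Omega_2=\frac{x^3dx}{y^5},\quad
\partial_{h_2}\Omega_2=\frac{x^4dx}{y^5},\quad
\partial_b\Omega_3=\frac{x^2dx}{y^4},\quad
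\partial_{h_2}\Omega_3=\frac{x^3dx}{y^4}.
\]
The first and last forms are exact, because $4x^3dx=3y^2dy$. The second has a nonzero period over $e$, because
\[
d\Big(\frac{x}{y^2}\Big)=\frac{dx}{y^2}-\frac83\,\frac{x^4dx}{y^5}.
\]

It remains to consider $\beta=x^2dx/y^4$, a differential of the second kind. The automorphism $x\mapsto\imath x$ multiplies the three basic functionals by $\imath,-1,-\imath$, and it multiplies the complex linear functional $\overline{\oint\beta}$ by $\imath$. So $\overline{\oint\beta}$ is a multiple of $\oint\Omega_1$, and $\oint_e\beta\ne0$ unless $\beta$ is exact. Suppose that it is. Averaging a primitive over the automorphisms gives $\beta=d(r(x)/y)$, with $r$ rational and $r(\imath x)=-\imath r(x)$. The only poles of $\beta$ are double poles at the zeros of $y$, so $r$ is a polynomial of degree at most one. The symmetry then forces $r=0$, a contradiction.

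Thus $d\mathcal N$ is invertible at the origin. The regular pairs form a connected dense open subset of $\C^2$. By analyticity, $\mathcal N$ is a local diffeomorphism on a dense open part of it. The lines spanned by rational cycles are dense in $\mathbb P(\mathcal V)$, and the first assertion follows.

The real region where $Q>0$ is open and convex, and contains the origin. In it $Q$ has a multiple root only when $Q=(1+x^2)^2$, so its regular part is connected. There complex conjugation of $\cC$ induces an antilinear involution of $\mathcal V$, which is locally constant in the parameters and preserves both the rational cycles and $\mathcal N$. Its fixed space $\mathcal V^+$ is a real three-dimensional space spanned by rational cycles, and $\mathcal N$ takes values in the real projective plane $\mathbb P(\mathcal V^+)\subset\mathbb P(\mathcal V)$. The restricted map has rank 2 at the origin, and hence on a dense open subset of the region. Since the rational points are dense in $\mathbb P(\mathcal V^+)$, the second assertion follows. $\square$

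\begin{thebibliography}{99}

\bibitem{AF} S. Abenda and Yu. Fedorov, On the weak Kowalevski--Painlev\'e property for hyperelliptically separable systems, Acta Appl. Math. 60 (2000), 137--178.

\bibitem{AvM} M. Adler and P. van Moerbeke, The complex geometry of the Kowalewski--Painlev\'e analysis, Invent. Math. 97 (1989), 3--51.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem{BEF} H. W. Braden, V. Z. Enolski and Yu. N. Fedorov, Dynamics on strata of trigonal Jacobians and some integrable problems of rigid body motion, arXiv:1210.3596.

\bibitem{DM} H. R. Dullin and V. S. Matveev, A new integrable system on the sphere, Math. Res. Lett. 11 (2004), 715--722.

\bibitem{EEMOP} J. C. Eilbeck, V. Z. Enolski, S. Matsutani, Y. \^Onishi and E. Previato, Abelian functions for trigonal curves of genus three, Int. Math. Res. Not. (2007), Art. ID rnm140.

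\bibitem{FG} Yu. N. Fedorov and D. G\'omez-Ullate, Dynamical systems on infinitely sheeted Riemann surfaces, Physica D 227 (2007), 120--134.

\bibitem{Gu} A. Guillot, Meromorphic vector fields with single-valued solutions on complex surfaces, Adv. Math. 354 (2019), 106742.

\bibitem{GR} A. Guillot and J. Rebelo, Semicomplete meromorphic vector fields on complex surfaces, J. Reine Angew. Math. 667 (2012), 27--65.

\bibitem{Jo} J. Jorgenson, On directional derivatives of the theta function along its divisor, Israel J. Math. 77 (1992), 273--284.

\bibitem{KMZ} A. Kanel-Belov, A. Malistov and R. Zaytsev, Solvability of equations in elementary functions, J. Knot Theory Ramifications 29 (2020).

\bibitem{Kh1} A. Khovanskii, \emph{Topological Galois Theory}, Springer, 2014.

\bibitem{Kh2} A. Khovanskii, One dimensional topological Galois theory, arXiv:1904.03341.

\bibitem{LS} J. Laga and A. Shnidman, The geometry and arithmetic of bielliptic Picard curves, arXiv:2308.15297.

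\bibitem{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton University Press, 1968.

\bibitem{Ne} P. M. Neumann, The lawlessness of groups of finitary permutations, Arch. Math. 26 (1975), 561--566.

\bibitem{Si} C. Simpson, Lefschetz theorems for the integral leaves of a holomorphic one-form, Compositio Math. 87 (1993), 99--113.

\bibitem{Val} G. Valent, On a class of integrable systems with a cubic first integral, Comm. Math. Phys. 299 (2010), 631--649.

\bibitem{Van} P. Vanhaecke, Stratifications of hyperelliptic Jacobians and the Sato Grassmannian, Acta Appl. Math. 40 (1995), 143--172.

\bibitem{VT1} A. V. Vershilov and A. V. Tsiganov, On bi-Hamiltonian geometry of some integrable systems on the sphere with cubic integral of motion, J. Phys. A 42 (2009), 105203.

\bibitem{VT2} A. V. Vershilov and A. V. Tsiganov, On one integrable system with a cubic first integral, arXiv:1103.1444.

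\end{thebibliography}
\end{document}
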